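\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\NP}{{\sf NP}}
\newcommand{\pname}{\textsc}
\newcommand{\vi}{\pname{Vertex Integrity}}
\newcommand{\coc}{\pname{Component Order Connectivity}}
\newcommand{\bcbs}{\pname{Balanced Complete Bipartite Subgraph}}
\newcommand{\sat}{\pname{3-SAT}}

\newtheorem{theorem}{Theorem}

\title{A Direct Proof that Vertex Integrity\\ is NP-complete on Co-bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Given a graph $G$ and an integer $p$, the \vi{} problem asks for a
  vertex set $X$ whose size, added to the order of a largest component
  of $G-X$, does not exceed~$p$.  Drange, Dregi, and van 't Hof
  (Algorithmica 76: 1181--1202, 2016) proved that this problem is
  \NP-complete on co-bipartite graphs, which settled a conjecture of
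  Ray and Deogun in the negative.  Their proof is the last link in a
  chain of reductions through \pname{Clique} and \bcbs.  We replace
  the whole chain by one short reduction from \sat{} that uses no
  gadgets and no padding.  One clique consists of all triples of
  literals, a second clique consists of the triples that are not
  clauses, and triples from different cliques are adjacent when they
  share a literal.
\end{abstract}

\section{Introduction}
\label{s-intro}

A network is vulnerable if the loss of a few nodes leaves only small
connected pieces.  Barefoot, Entringer, and Swart~\cite{BES87}
proposed to measure this by the \emph{vertex integrity}
$\iota(G)=\min\{|X|+n(G-X) \mid X\subseteq V(G)\}$, in which $n(G-X)$
stands for the order of a largest component of $G-X$.

Deciding whether $\iota(G)\leq p$ is known as the \vi{} problem.
Clark, Entringer, and Fellows~\cite{CEF87} established its
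\NP-completeness.  Kratsch, Kloks, and M\"uller~\cite{KKM97} gave
polynomial-time algorithms for several classes of intersection graphs,
among them co-comparability graphs of bounded dimension that come with
a model.  Ray and Deogun~\cite{RD94} conjectured that even the
vertex-weighted problem is polynomial on all co-comparability graphs,
and Ray et al.~\cite{RKZJ06} confirmed this for interval graphs.  The
leading result of Drange, Dregi, and van 't
Hof~\cite[Theorem~1]{DDH16} is that \vi{} is \NP-complete on
co-bipartite graphs, so the conjecture fails unless ${\sf P}=\NP$.
That theorem is the subject of this paper; we do not revisit the
algorithms, kernels, and other lower bounds of~\cite{DDH16}.

Drange et al.\ observe that \vi{} on a co-bipartite graph is the same
question as \bcbs{} on its complement, and they cite the hardness of
the latter problem.  The difficulty of the theorem lies in this cited
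result.  It is stated without proof by Garey and
Johnson~\cite[GT24]{GJ79}, and Johnson~\cite{Joh87} later published a
proof, remarking that it seemed to have eluded many who tried to
reconstruct it.  He starts from \pname{Clique} and takes the bipartite
complement of the vertex--edge incidence graph.  A clique of size $k$
in an $n$-vertex graph then becomes a complete bipartite subgraph, or
biclique, with sides of sizes $n-k$ and $\binom{k}{2}$, and the
instance must be padded to make the sides equal.  Otachi and
Toyoda~\cite{OT26} give a recent account of this reduction.

A second line of work obtains bicliques from formulas.
Manurangsi~\cite{Man17} uses a graph whose vertices are the partial
assignments of a fixed size, two of them being adjacent if they are
consistent and together falsify no clause.  He bounds its bicliques by
counting the literals that occur on either side, and he compares the
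two sides variable by variable.  Chalermsook et al.~\cite{CCK17} build
on this to study the approximability of balanced bicliques.
Manurangsi~\cite[Appendix~B]{Man26} uses assignments to pairs of
variables to reduce \sat{} to the maximum edge biclique problem.
These constructions are the closest to ours that we know of.  The
ideas of taking tuples of literals as vertices and counting the
literals on each side appear in~\cite{Man17}, and the use of a tight
count to force all tuples over a set to be present appears
in~\cite{Joh87}.

\medskip
\noindent {\bf Our Contribution.} In Section~\ref{s-vi}, we prove the
theorem of Drange et al.\ assuming only that \sat{} is \NP-complete.
The proof is simpler than the routes above in two respects.
\begin{enumerate}[(1)]
\item There is no intermediate problem and nothing to balance.  Every
  assignment has as many true literals as false ones, so the two
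  components have the same size without any padding.
\item The adjacency rule does not look at the clauses.  Each clause
  merely removes one vertex from one of the two cliques, and this also
  takes care of consistency.  We can therefore read the assignment off
  that clique alone, and need not show that two sides describe the
  same assignment.
\end{enumerate}
In Section~\ref{s-coc}, we note that the same graph proves the
corresponding statement for \coc.

\section{Preliminaries}

Our graphs are finite and simple.  We write $n(G)$ for the order of a
largest component of $G$, and let $n(G)=0$ if $G$ has no vertices.  A
graph is \emph{co-bipartite} if its vertices can be split into two
cliques.  The two problems we deal with are as follows.

\medskip
\indent \vi\\
\indent \emph{Instance:} A graph $G$ and an integer $p$.\\
\indent \emph{Question:} Does some $X\subseteq V(G)$ satisfy $|X|+n(G-X)\leq p$?

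\medskip
\indent \coc\\
\indent \emph{Instance:} A graph $G$ and integers $k$ and $\ell$.\\
\indent \emph{Question:} Does some $X\subseteq V(G)$ satisfy $|X|\leq k$ and $n(G-X)\leq \ell$?

\medskip
\noindent
Both belong to \NP, with $X$ as the certificate.

A \emph{literal} is a variable $x$ or its negation $\overline{x}$.  We
regard a \emph{clause} as an ordered triple of literals, with
repetitions allowed.  The \sat{} problem asks, for a given set of
clauses, whether some truth assignment makes at least one literal of
every clause true.  It is \NP-complete~\cite{Coo71,GJ79}.  For a set
$S$ of literals, $S^3$ denotes the set of all $|S|^3$ ordered triples
over~$S$.

\section{Vertex Integrity}
\label{s-vi}

In the graph constructed below, a solution leaves two components: the
triples of true literals and the triples of false literals.

\begin{theorem}[\cite{DDH16}]
  \label{t-vi}
  The restriction of \vi{} to co-bipartite graphs is \NP-complete.
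\end{theorem}

\begin{proof}
  Let $\varphi$ be an instance of \sat{} with $q\geq 1$ variables, and
  let $L$ be the set of all $2q$ literals.  For each variable $x$, add
  to $\varphi$ the clause $(x,x,\overline{x})$, which every assignment
  satisfies.  Let $G$ consist of two disjoint cliques,
  \[
    A=\text{a copy of } L^3
    \qquad\text{and}\qquad
    B=\text{a copy of } \{t\in L^3 \mid t \text{ is not a clause of } \varphi\},
  \]
  where a triple in $A$ is adjacent to a triple in $B$ exactly when
  some literal occurs in both, in any positions.  This co-bipartite
  graph has $n\leq 16q^3$ vertices and can be built in polynomial
  time.  We show that $\varphi$ is satisfiable if and only if
  $\iota(G)\leq n-q^3$.

  Take a satisfying assignment, with true literals $T$ and false
  literals $F$.  No triple in $F^3$ is a clause, so we can keep $T^3$
  in $A$ and $F^3$ in $B$, and delete the other $n-2q^3$ vertices.  As
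  $T$ and $F$ are disjoint, this leaves two components of order $q^3$.
  Hence $\iota(G)\leq n-q^3$.

  Conversely, let $|X|+n(G-X)\leq n-q^3$, and put $A'=A\setminus X$
  and $B'=B\setminus X$.  Since $A'$ is a clique, we have
  $n-|B'|=|X|+|A'|\leq n-q^3$.  Thus $|B'|\geq q^3$, and likewise
  $|A'|\geq q^3$.  No edge joins $A'$ to $B'$, for then $G-X$ would be
  connected and $|X|+n(G-X)$ would equal~$n$.  The sets $T$ and $F$ of
  literals occurring in $A'$ and $B'$, respectively, are therefore
  disjoint.  From $A'\subseteq T^3$ and $B'\subseteq F^3$ we get
  $|T|\geq q$ and $|F|\geq q$.  There are only $2q$ literals, so
  $|F|=q$, and then $|B'|\geq q^3$ forces $B'=F^3$.

  By the definition of $B$, it follows that no clause has all its
  literals in $F$.  In view of the added clauses, $F$ contains at most
  one literal of each variable, and hence exactly one, as $|F|=q$.
  Making the literals in $F$ false and all others true
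  satisfies~$\varphi$.
\end{proof}

Every co-bipartite graph is a co-comparability graph: its complement
can be oriented from one side to the other, and this orientation is
transitive.  So Theorem~\ref{t-vi} also gives the result in the form
announced in the abstract of~\cite{DDH16}, namely that the weighted
problem is \NP-complete on co-comparability graphs, even with unit
weights.

\section{Component Order Connectivity}
\label{s-coc}

The next statement is recorded in~\cite[Table~1]{DDH16}, where it
rests on a Turing reduction from \vi.  Our construction gives a
many-one reduction with no further work.

\begin{theorem}[\cite{DDH16}]
  \label{t-coc}
  The restriction of \coc{} to co-bipartite graphs is \NP-complete.
\end{theorem}

\begin{proof}
  Build $G$ from $\varphi$ as above, and set $k=n-2q^3$ and
  $\ell=q^3$.  If $\varphi$ is satisfiable, then the set deleted in
  the proof of Theorem~\ref{t-vi} is a solution for $(G,k,\ell)$.  If
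  $(G,k,\ell)$ has a solution, then $\iota(G)\leq k+\ell=n-q^3$, and
  so $\varphi$ is satisfiable.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{t-vi} also shows that the bipartite graph
$\overline{G}$ contains $K_{q^3,q^3}$ if and only if $\varphi$ is
satisfiable.  The hardness of \bcbs, from which the original proof
starts, is thus a by-product of ours.

We have made no attempt to keep the instance small, and $G$ has
$\Theta(q^3)$ vertices even if $\varphi$ has few clauses.  Is there an
equally short reduction in which the number of vertices is linear in
the number of variables and clauses?

\end{document}
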